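\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb{E}}}
\newcommand{\R}{{\mathbb{R}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The number of modes of a Gaussian polynomial]
{Distributions of Gaussian polynomials with arbitrarily many modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which degrees the number of modes of a polynomial in independent
Gaussian random variables is bounded independently of the number of variables.
There is no such bound already in degree two: a generalized chi-square distribution
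generated by $4k+2$ variables can have $k$ modes, and one generated by countably many
variables can have a smooth density with infinitely many modes.
In the homogeneous Wiener chaos of order $q$, where all laws are unimodal for $q\le2$,
the number of modes is unbounded for every $q\ge3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sect-1}

A continuous probability density $p$ on $\R$ is said to have at least $k$ modes if there are
points $x_0<x_1<\ldots<x_{2k}$ with
\begin{equation}\label{modes}
p(x_{2i-1})>\max\{p(x_{2i-2}),\,p(x_{2i})\},\qquad i=1,\ldots,k.
\end{equation}
We are interested in the number of modes of a polynomial of degree $d$ in independent
standard Gaussian random variables $X_1,X_2,\ldots$. For $d=2$ such a polynomial has the law of
\begin{equation}\label{form}
a+\sum_{j}\bigl(\lambda_j(X_j^2-1)+b_jX_j\bigr),\qquad \sum_j(\lambda_j^2+b_j^2)<\infty.
\end{equation}
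This is the generalized chi-square distribution, a classical object of statistics
(see \cite{Im} and the book \cite{MP}).

Much of the theory of Gaussian polynomials is free of the dimension (see the survey \cite{B16}).
Once the degree and the variance are fixed, one has small ball estimates \cite{CW} and fractional
smoothness of the density \cite{BKZ} uniformly in the number of variables, and weak convergence
to a non-degenerate law implies convergence in total variation \cite{NP}.
This leads to the question whether the \emph{shape} of the density is also controlled by the degree.
Is there a bound for the number of modes that depends only on $d$?
To our knowledge, neither a bound nor a counterexample was available even for $d=2$.
(For the analogous counting problem for Gaussian mixtures see \cite{AEH}.)

The closest known results point to a positive answer. The first of them is a consequence of
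Yamazato's theorem that self-decomposable laws are unimodal. It was applied to the
Rosenblatt distribution in \cite{MT}.

\begin{theorem}[see \cite{Ya} and \cite{Yu}]\label{T-known}
\
\begin{itemize}
\item[(i)] If $\lambda_jb_j=0$ for all $j$, then the law of \eqref{form} is unimodal.
In particular, all laws in the first and in the second Wiener chaos are unimodal.
\item[(ii)] A noncentral chi-square distribution has at most two modes.
\end{itemize}
\end{theorem}

We show that the answer is negative for every $d\ge2$. It is enough to treat $d=2$,
since the property of having at least $k$ modes survives small perturbations.

\begin{theorem}[see Theorem \ref{T-1} below]
For every $k\ge2$ there is a polynomial of degree two in $4k+2$ independent standard Gaussian
random variables whose density has at least $k$ modes.
There is a random variable of the form \eqref{form} whose density is infinitely differentiable
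and has infinitely many modes.
\end{theorem}

In fact these densities obey no local shape constraint at all: after a change of scale on both
axes they approximate any continuous function (Corollary \ref{C-1}).
Our second result shows that Theorem \ref{T-known}(i) has no analogue in any higher chaos.

\begin{theorem}[see Theorems \ref{T-3} and \ref{T-4} below]
For all $q\ge3$ and $k\in\mathbb{N}$, the Wiener chaos of order $q$ contains a polynomial in
finitely many variables whose law has at least $k$ modes.
\end{theorem}

The quadratic examples are built from the product $(X+\beta)(1+\delta Y)$ with a small $\delta$.
Its law is nearly Gaussian, but its density has a logarithmic singularity of exponentially small
weight at the origin. We add independent copies of this product with geometrically decreasing
coefficients. For a suitable ratio of the progression, each derivative of the density of the sum
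is governed by a different summand. All the derivatives at the origin can then be prescribed
by a topological argument. Producing many zeros by tuning successive Taylor coefficients is an old
idea, familiar from Bautin's work on limit cycles \cite{Ba}. The point here is that polynomials of a
fixed degree supply arbitrarily many independent parameters for it.

The modes that we construct are very shallow, and our quadratic forms are indefinite.
We make no claim about definite forms, and we do not prove that the linear growth
in the number of variables is optimal.

Section \ref{sect-2} fixes the notation and lists the known facts that we need.
Section \ref{sect-3} contains the Fourier estimates on which the construction rests.
Quadratic polynomials are treated in Section \ref{sect-4} and homogeneous chaoses in
Section \ref{sect-5}.

\section{Notation and known results}\label{sect-2}

The density of a polynomial may be unbounded, so we use an integrated form of \eqref{modes}.

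\begin{definition}\label{D-modes}
An atomless probability measure $\mu$ on $\R$ has \emph{at least $k$ modes} if there are disjoint
intervals $J_0,\ldots,J_{2k}$ of equal length, numbered from left to right, such that
$$
\mu(J_{2i-1})>\max\{\mu(J_{2i-2}),\,\mu(J_{2i})\},\qquad i=1,\ldots,k.
$$
\end{definition}

If $\mu$ has a continuous density $p$, this is equivalent to \eqref{modes}.
It holds if $p\in C^1(\R)$ and $p'$ has the signs $+,-,\ldots,+,-$ at $2k$ increasing points.
If atomless measures $\mu_n$ converge weakly to an atomless measure with at least $k$ modes,
then $\mu_n$ has at least $k$ modes for all large $n$.

We write $H_m$ for the monic Hermite polynomials orthogonal with respect to the standard
Gaussian density $\gamma$. The Wiener chaos of order $q$ is the closed linear span in $L^2$ of the products
$\prod_jH_{m_j}(X_j)$ with $\sum_jm_j=q$.
The zeros of $H_m$ are real and simple, they strictly interlace with those of $H_{m-1}$, and
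\begin{equation}\label{herm}
H_m'=mH_{m-1},\qquad H_m''=xH_m'-mH_m
\end{equation}
(see \cite{Sz}). We also need the Poincar\'e--Miranda theorem.

\begin{theorem}[see \cite{Ku}]\label{T-PM}
Let $I_j$ be finitely or countably many compact intervals and let $G_j$ be continuous real functions
on $\prod_jI_j$. Suppose that, for every $j$, the function $G_j$ is negative when the $j$-th
coordinate is at one endpoint of $I_j$ and positive when it is at the other.
Then the functions $G_j$ have a common zero.
\end{theorem}

The countable case follows from the finite one. Indeed, freezing all but the first $n$ coordinates shows
that the first $n$ functions have a non-empty compact set of common zeros, and these sets decrease.

Finally, let $s(i)$ be the sum of the binary digits of $i$. Prouhet's identity (see \cite{Wr}) states that
\begin{equation}\label{prouhet}
\sum_{i=0}^{2^M-1}(-1)^{s(i)}P(i)=0\quad\text{for every polynomial $P$ of degree less than $M$.}
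\end{equation}

\section{Estimates for Fourier transforms}\label{sect-3}

Fix $B\ge1$. In this section the constants $C$ and the symbols $O(\cdot)$ depend only on $B$,
and $\delta>0$ is small in terms of $B$. Put
$$
T:=\delta^{-2},\qquad c:=\delta^{-1}e^{-T/2},\qquad r:=c^{-4/5},\qquad c_\beta:=ce^{-\beta^2/2}.
$$
Then $c=r^{-5/4}$, and $r\to\infty$, $T=O(\log r)$ as $\delta\to0$.
Let $\psi_\beta$ be the characteristic function of $(X+\beta)(1+\delta Y)$,
where $X,Y$ are independent standard Gaussian random variables.

\begin{lemma}\label{L-1}
For $|\beta|\le B$ one has
\begin{align}
|\psi_\beta(v)|&\le 2e^{-v/4}, &&0\le v\le T,\label{a}\\
|v\psi_\beta(v)/c_\beta-1|&\le CT/v, &&v\ge T,\label{b}\\
|\psi_\beta(v)-1|&\le Cv, &&v\ge0.\label{c}
\end{align}
Moreover, $\psi_\beta(v)\to e^{i\beta v-v^2/2}$ as $\delta\to0$, uniformly for $|\beta|\le B$ and bounded $v$.
\end{lemma}

\begin{proof}
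We integrate first in $X$ and then in $Y$. This gives
$$
\psi_\beta(v)=\frac1{\sqrt{1+\delta^2v^2}}
\exp\Bigl(\frac{2i\beta v-(1+\delta^2\beta^2)v^2}{2(1+\delta^2v^2)}\Bigr),
$$
and the last assertion follows. For $1\le v\le T$ we have $1+\delta^2v^2\le2v$, which yields \eqref{a}.
For $v\le1$ the bound \eqref{a} is trivial. The same formula can be written as
$$
\frac{v\psi_\beta(v)}{c_\beta}=\Bigl(1+\frac T{v^2}\Bigr)^{-1/2}
\exp\Bigl(\frac{T+\beta^2+2i\beta v}{2(1+v^2/T)}\Bigr).
$$
For $v\ge T$ both $T/v^2$ and the argument of the exponential are $O(T/v)$, whence \eqref{b}.
Finally, \eqref{c} holds because $\E|(X+\beta)(1+\delta Y)|\le C$.
\end{proof}

It follows from \eqref{a} and \eqref{b} that
\begin{equation}\label{d}
|\psi_\beta(v)|\le 2e^{-v/4}+\frac{Cc}{1+v}\le\frac{C}{1+v},\qquad v\ge0.
\end{equation}

Let $3\le N\le\infty$ and let $\beta=(\beta_j)_{0\le j<N}$ with $|\beta_j|\le B$.
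For independent standard Gaussian $X_j,Y_j$ consider
\begin{equation}\label{Q}
Q_\beta:=\sum_{0\le j<N}r^{-j}(X_j+\beta_j)(1+\delta Y_j).
\end{equation}
The series converges in $L^2$. A rotation by $\pi/4$ in each plane $(X_j,Y_j)$ brings it to the
form \eqref{form}. Its characteristic function is
$$
\varphi(\xi)=\prod_{0\le j<N}\psi_{\beta_j}(r^{-j}\xi).
$$
To describe $\varphi$ at the frequencies of order $r^j$, we set
$$
A_j:=\prod_{l=1}^jc_{\beta_{j-l}}r^{-l},\qquad
\Phi_j(v):=A_j^{-1}v^j\varphi(r^jv),\qquad v>0.
$$
The following lemma is the main technical step. Its uniformity in $j$ is what
allows us to take $N=\infty$.

\begin{lemma}\label{L-2}
There are numbers $\omega(\delta)$, depending only on $B$ and $\delta$ and tending to zero as $\delta\to0$,
such that for all $N$ and $\beta$ as above and all $0\le j\le N-3$ one has
$$
\int_0^\infty(\sqrt v+v)\,\bigl|\Phi_j(v)-e^{i\beta_jv-v^2/2}\bigr|\,dv\le\omega(\delta).
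$$
\end{lemma}

\begin{proof}
Let $m_i(w):=w\psi_{\beta_i}(w)/c_{\beta_i}$. Then $\Phi_j=L_j\,\psi_{\beta_j}R_j$, where
$$
L_j(v):=\prod_{l=1}^jm_{j-l}(r^lv),\qquad R_j(v):=\prod_{j<i<N}\psi_{\beta_i}(r^{j-i}v).
$$
We divide the factors of $L_j(v)$ into three groups according to the size of $w=r^lv$.
By \eqref{b} and the summation of a geometric progression, the product of the factors with $w\ge T$
is bounded by $C$. The factors with $w\le ce^{-B^2/2}$ are bounded by $1$.
Each of the remaining factors is bounded by $C/c$ in view of \eqref{d}.
There are at most two of them, since $Te^{B^2/2}/c<r^2$.
If $v\ge Tr^{-2}$, only the factor with $l=1$ can lie outside the first group,
and if $v\ge Tr^{-1}$, none can. Therefore
$$
|L_j(v)|\le
\begin{cases}
Cr^{5/2},& 0<v<Tr^{-2},\\
Cr^{5/4},& Tr^{-2}\le v<Tr^{-1},\\
C,& v\ge Tr^{-1}.
\end{cases}
$$
For small $v$ this gives
$$
\int_0^{T/r}(\sqrt v+v)|\Phi_j(v)|\,dv\le CT^{3/2}\bigl(r^{5/2-3}+r^{5/4-3/2}\bigr)\le CT^{3/2}r^{-1/4}.
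$$

For $v\ge T$ we have $(\sqrt v+v)|\psi_{\beta_j}(v)|\le Cc$.
Since $j\le N-3$, the product $R_j$ contains the factors with $i=j+1$ and $i=j+2$.
We apply \eqref{d} to these two factors and substitute $v=rw$:
\begin{multline*}
\int_T^\infty(\sqrt v+v)|\Phi_j(v)|\,dv
\le Ccr\int_0^\infty\Bigl(e^{-w/4}+\frac c{1+w}\Bigr)\frac{dw}{1+w/r}\\
\le Ccr(1+c\log r)\le Cr^{-1/4}.
\end{multline*}

On $[T/r,T]$ we have $|\Phi_j(v)|\le Ce^{-v/4}$ by \eqref{a}.
On each compact subset of $(0,\infty)$ the estimates \eqref{b} and \eqref{c} give, for small $\delta$,
$$
L_j(v)=1+O\bigl(T/(rv)\bigr),\qquad R_j(v)=1+O(v/r).
$$
Hence $\Phi_j(v)-e^{i\beta_jv-v^2/2}\to0$ on such a set, uniformly in $v,j,N$ and $\beta$.
Together with the integrable majorant and the two bounds above, this proves the lemma.
\end{proof}

Let $p_\beta$ be the density of $Q_\beta$. In Section \ref{sect-5} we will also need its
integral of order one half, so we put
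$$
u_{0,\beta}:=p_\beta,\qquad u_{1/2,\beta}(t):=\int_0^\infty s^{-1/2}p_\beta(t-s)\,ds.
$$
For $\alpha\in\{0,1/2\}$ and $j\ge0$ define
$$
g_{j,\alpha}(x):=\re\Bigl(e^{-i\pi(j+1-\alpha)/2}\int_0^\infty v^{1-\alpha}e^{ixv-v^2/2}\,dv\Bigr).
$$
These functions do not depend on $\delta$ or $B$, and $g_{j+2,\alpha}=-g_{j,\alpha}$.

\begin{corollary}\label{C-der}
Let $\alpha\in\{0,1/2\}$ and $0\le j\le N-3$. For fixed $\delta$, the derivative $u_{\alpha,\beta}^{(j+1)}(t)$
exists and is a bounded continuous function of $(\beta,t)$, with the product topology in $\beta$.
There are numbers $K_j=K_j(\alpha,\beta,\delta)>0$ such that
\begin{equation}\label{der}
\sup_{s\in\R}\bigl|K_j^{-1}u_{\alpha,\beta}^{(j+1)}(r^{-j}s)-g_{j,\alpha}(\beta_j-s)\bigr|\le\omega(\delta).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{d}, $|\varphi(\xi)|\le C(\delta,j)(1+|\xi|)^{-j-3}$ uniformly in $\beta$.
By \eqref{c}, $\varphi(\xi)$ is continuous in $\beta$. Fourier inversion gives
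$$
u_{\alpha,\beta}(t)=\pi^{\alpha-1}\re\int_0^\infty e^{i\pi\alpha/2}\xi^{-\alpha}\varphi(\xi)e^{-it\xi}\,d\xi.
$$
For $\alpha=1/2$ one first convolves $p_\beta$ with $s_+^{-1/2}e^{-\eta s}$, whose Fourier transform
is $\sqrt\pi(\eta-i\xi)^{-1/2}$, and then lets $\eta\to0+$.
We may differentiate $j+1$ times under the integral sign, which proves the first assertion.
The substitution $\xi=r^jv$ now yields
$$
u_{\alpha,\beta}^{(j+1)}(r^{-j}s)
=K_j\re\Bigl(e^{-i\pi(j+1-\alpha)/2}\int_0^\infty v^{1-\alpha}\Phi_j(v)e^{-isv}\,dv\Bigr)
$$
with $K_j=\pi^{\alpha-1}r^{j(j+2-\alpha)}A_j$. It remains to apply Lemma \ref{L-2}.
\end{proof}

\section{The case $d=2$}\label{sect-4}

\begin{theorem}\label{T-1}
For all sufficiently small $\delta$ the following assertions hold.
\begin{itemize}
\item[(i)] If $k\ge2$ and $N=2k+1$, there is $\beta$ such that $p_\beta$ has at least $k$ modes.
\item[(ii)] If $N=\infty$, there is $\beta$ such that $p_\beta\in C^\infty(\R)$, all derivatives of
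$p_\beta$ of positive order vanish at the origin, and $p_\beta$ has infinitely many modes.
\end{itemize}
\end{theorem}

\begin{proof}
We write $g_j=g_{j,0}$ and first locate a simple zero of each $g_j$. We have
$$
g_0(x)=\sqrt{\pi/2}\,xe^{-x^2/2},\qquad g_1=-D',\qquad D(x):=\int_0^\infty\sin(xv)e^{-v^2/2}\,dv.
$$
Integration by parts gives $D'=1-xD$, so $D(x)=e^{-x^2/2}\int_0^xe^{y^2/2}\,dy$.
Thus $D$ is positive on $(0,\infty)$ and vanishes at $0$ and at infinity.
At a point $x_*>0$ where it is maximal,
$$
g_1(x_*)=0,\qquad g_1'(x_*)=D(x_*)+x_*D'(x_*)=D(x_*)>0.
$$
Also $g_0(0)=0<g_0'(0)$. Choose $a>0$ and compact intervals $I_0$, $I_1$, containing respectively
$0$ and $x_*$ in their interiors, such that $g_j'\ge a$ on $I_j$ for $j=0,1$.
Put $I_{j+2}:=I_j$ and $\sigma_j:=(-1)^{\lfloor j/2\rfloor}$.
Then, for every $j$, the function $g_j$ has opposite signs at the endpoints of $I_j$, and
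$$
\sigma_jg_j'\ge a\ \text{ on } I_j,\qquad |g_j''|\le\int_0^\infty v^3e^{-v^2/2}\,dv=2\ \text{ on }\R.
$$

Fix $B$ with $I_0\cup I_1\subset[-B,B]$. Take $\delta$ so small that $r>2$, that
$\omega:=\omega(\delta)<a^2/64$, and that $\omega<|g_j|$ at the endpoints of $I_j$ for all $j$.
By \eqref{der} with $s=0$, the functions $\beta\mapsto p_\beta^{(j+1)}(0)$, $0\le j\le N-3$,
satisfy the hypotheses of Theorem \ref{T-PM} (for finite $N$ we set $\beta_{N-2}=\beta_{N-1}=0$).
Hence there are $\beta_j\in I_j$ such that the density $p=p_\beta$ satisfies
\begin{equation}\label{flat}
p^{(j+1)}(0)=0,\qquad 0\le j\le N-3.
\end{equation}
By \eqref{der} again, $|g_j(\beta_j)|\le\omega$ for these $j$.

Next we find the sign of $p'$ at the points $\pm t_j$, where
$$
t_j:=j\tau r^{-j},\qquad \tau:=a/8,\qquad 1\le j\le N-3.
$$
The sequence $t_j$ is strictly decreasing. Let $S$ be a random variable with the density
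$\tau^{-1}(1-s/(j\tau))^{j-1}$ on $[0,j\tau]$. Then
$$
\E S=\frac{j\tau}{j+1}\ge\frac\tau2,\qquad \E S^2=\frac{2j^2\tau^2}{(j+1)(j+2)}\le2\tau^2.
$$
In view of \eqref{flat}, Taylor's formula with the integral remainder reads
$$
p'(\pm t_j)=\frac{(\pm t_j)^j}{j!}\,\E\, p^{(j+1)}(\pm r^{-j}S).
$$
Using \eqref{der} and expanding $g_j$ at $\beta_j$, we obtain
$$
\bigl|K_j^{-1}\E\, p^{(j+1)}(\pm r^{-j}S)\pm g_j'(\beta_j)\E S\bigr|
\le2\omega+\E S^2<\frac{a^2}{16}\le|g_j'(\beta_j)|\,\E S.
$$
Consequently,
\begin{equation}\label{signs}
\sign p'(t_j)=-\sigma_j,\qquad \sign p'(-t_j)=(-1)^j\sigma_j.
\end{equation}
For $N=\infty$ the derivative $p'$ thus changes sign infinitely often, and (ii) follows.

Let $N=2k+1$ and $n:=N-3=2k-2$. Consider the signs of $p'$ at
$$
-t_1<\ldots<-t_n<t_n<\ldots<t_1.
$$
By \eqref{signs}, when $j$ is replaced by $j+1$, the sign changes on exactly one of the two half-lines.
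Since $n$ is even, it also changes between $-t_n$ and $t_n$. This makes $n$ changes in total,
and the first and the last signs are negative.
Finally, $p(t)\to0$ as $t\to-\infty$ while $p'(-t_1)<0$, so $p'$ is positive somewhere to the left of $-t_1$.
We have found $n+2=2k$ points at which $p'$ has the signs $+,-,\ldots,+,-$. This proves (i).
\end{proof}

\begin{remark}
As $\delta\to0$, the bound $|g_0(\beta_0)|\le\omega(\delta)$ forces $\beta_0\to0$, so $Q_\beta\to X_0$ in $L^2$.
Hence laws of the form \eqref{form} with infinitely many modes exist in every weak neighborhood of the
standard Gaussian law.
\end{remark}

Instead of making the derivatives vanish, one can give them arbitrary small values.
This leads to the following approximation theorem.

\begin{theorem}\label{T-2}
Let $\alpha\in\{0,1/2\}$, $f\in C[-1,1]$ and $\varepsilon>0$. Then there are a polynomial $Q_\beta$ of the
form \eqref{Q} with finite $N$ and numbers $h>0$, $K>0$, $b\in\R$ such that
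$$
\max_{|s|\le1}\bigl|Ku_{\alpha,\beta}(hs)+b-f(s)\bigr|<\varepsilon.
$$
\end{theorem}

\begin{proof}
We may assume that $f$ is a polynomial of degree at most $n$, where $n\ge1$, and that $f(0)=0$.
The function $g_{j,\alpha}$ is the derivative of
$$
\re\Bigl(e^{-i\pi(j+2-\alpha)/2}\int_0^\infty v^{-\alpha}e^{ixv-v^2/2}\,dv\Bigr),
$$
which is the Fourier transform of a non-zero integrable function. This primitive is therefore
non-zero and vanishes at $\pm\infty$. Hence $g_{j,\alpha}$ takes values of both signs.
For $0\le j<n$ choose a compact interval $I_j$ at whose endpoints $g_{j,\alpha}$ has opposite signs.
Let $N=n+3$ and $\beta_j=0$ for $j\ge n$. Fix $B$ with $I_j\subset[-B,B]$ for all $j<n$, and then fix $\delta$
such that $\omega(\delta)<|g_{j,\alpha}|$ at all these endpoints.

By Corollary \ref{C-der}, the function $\beta\mapsto u_{\alpha,\beta}^{(j+1)}(0)$ has opposite signs on the two
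faces of $\prod_{i<n}I_i$ that correspond to the endpoints of $I_j$.
By compactness it is bounded away from zero there.
So, by Theorem \ref{T-PM}, there is $\eta>0$ such that for every $h\in(0,1]$ the system
$$
u_{\alpha,\beta}^{(m)}(0)=\eta h^{n-m}f^{(m)}(0),\qquad m=1,\ldots,n,
$$
has a solution $\beta=\beta(h)$. The derivative $u_{\alpha,\beta}^{(n+1)}$ is bounded uniformly in $\beta$.
Taylor's formula now gives
$$
\frac{u_{\alpha,\beta}(hs)-u_{\alpha,\beta}(0)}{\eta h^n}=f(s)+O(h),\qquad |s|\le1,
$$
and it remains to take $h$ small.
\end{proof}

\begin{corollary}\label{C-1}
The functions $s\mapsto Kp(hs)+b$, where $p$ is the density of a quadratic polynomial in finitely many
Gaussian random variables, $K,h>0$ and $b\in\R$, approximate every continuous function uniformly on $[-1,1]$.
\end{corollary}

\section{Homogeneous Wiener chaos}\label{sect-5}

By Theorem \ref{T-known}(i), the linear terms in \eqref{Q} are essential.
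In a chaos of order $q\ge4$ they can be imitated. We multiply them by Hermite polynomials in one
extra variable and look at the law near a critical value of $H_q$, where this variable is essentially frozen.

\begin{theorem}\label{T-3}
Let $q\ge4$ and $k\in\mathbb{N}$. The Wiener chaos of order $q$ contains a polynomial in finitely many
variables whose law has at least $k$ modes.
\end{theorem}

\begin{proof}
We apply Theorem \ref{T-2} with $\alpha=1/2$ to an oscillating function $f$.
This gives a polynomial $Q_\beta$ with finite $N$ and disjoint intervals $J_0,\ldots,J_{2k}$ of equal length,
numbered from left to right, such that $u=u_{1/2,\beta}$ satisfies
\begin{equation}\label{osc}
\int_{J_{2i-1}}u>\max\Bigl\{\int_{J_{2i-2}}u,\ \int_{J_{2i}}u\Bigr\},\qquad i=1,\ldots,k.
\end{equation}

Let $x_0>0$ be the largest zero of $H_q'=qH_{q-1}$, and let $y_0:=H_q(x_0)$.
Then $y_0\ne0$ and $\kappa:=H_q''(x_0)/2>0$. By interlacing, $H_m(x_0)>0$ for $m\le q-2$.
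By \eqref{herm}, the even function $H_q^2+(H_q')^2/q$ has the derivative $2x(H_q')^2/q$,
so it is strictly increasing in $|x|$.
Hence the set $Z$ of multiple real zeros of $H_q-y_0$ is $\{x_0\}$ for odd $q$ and $\{\pm x_0\}$ for even $q$.
These zeros are double.

For $m\in\{2,q-2,q\}$ put $h_m:=H_m/H_m(x_0)$. This is possible because $q\ge4$, and $h_m=1$ on $Z$. Let
$$
W(x):=\sum_{0\le j<N}r^{-j}\bigl(\delta X_jY_j+X_jh_{q-2}(x)+\delta\beta_jY_jh_2(x)+\beta_jh_q(x)\bigr).
$$
Then $W=Q_\beta$ on $Z$. Take one more independent standard Gaussian random variable $G$ and set
$$
F_\varepsilon:=H_q(G)+\varepsilon W(G).
$$
We claim that for every bounded interval $J$
\begin{equation}\label{lim}
\lim_{\varepsilon\to0+}\varepsilon^{-1/2}P(F_\varepsilon\in y_0+\varepsilon J)
=|Z|\,\gamma(x_0)\kappa^{-1/2}\int_Ju(t)\,dt.
\end{equation}

Condition on the variables $X_j,Y_j$. There is an integrable random variable $\Lambda$, depending only on
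these variables and on $J$, such that the event in \eqref{lim} implies
$$
|H_q(G)-y_0|\le\varepsilon\Lambda(1+|G|)^q.
$$
The function $|H_q(x)-y_0|/(1+|x|)^q$ tends to $1$ at infinity and has zeros of order at most two.
Therefore the conditional probability is at most $C(q)\sqrt{\varepsilon\Lambda}$.
Moreover, for fixed $\Lambda$ and small $\varepsilon$, the point $G$ must lie within $O(\varepsilon)$ of a simple zero
or within $O(\sqrt\varepsilon)$ of $Z$. The simple zeros do not contribute to the limit.
For $z\in Z$ and $G=z+\sqrt\varepsilon\,w$ we have $(F_\varepsilon-y_0)/\varepsilon\to\kappa w^2+Q_\beta$
locally uniformly in $w$. The Lebesgue measure of $\{w\colon\kappa w^2+Q_\beta\in J\}$ equals
$$
\kappa^{-1/2}\int_{J\cap(Q_\beta,\infty)}(t-Q_\beta)^{-1/2}\,dt.
$$
Taking expectations and using dominated convergence, we arrive at \eqref{lim}.

By \eqref{osc} and \eqref{lim}, the law of $F_\varepsilon$ has at least $k$ modes for some $\varepsilon>0$.
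It is atomless, since $F_\varepsilon$ is a non-constant polynomial. Now replace $X_j$ and $Y_j$ in $F_\varepsilon$ by
$$
\frac1{\sqrt{2n}}\sum_{l=1}^nH_2(X_{j,l})\qquad\text{and}\qquad
\frac1{\sqrt{(q-2)!\,n}}\sum_{l=1}^nH_{q-2}(Y_{j,l}),
$$
where $X_{j,l},Y_{j,l}$ are new independent standard Gaussian random variables.
Every term of the resulting polynomial belongs to the chaos of order $q$.
By the central limit theorem, its law converges weakly to the law of $F_\varepsilon$ as $n\to\infty$.
Hence it has at least $k$ modes for large $n$.
\end{proof}

This argument fails for $q=3$, because then $H_2(x_0)=0$. In that case we use a different mechanism:
two singularities of the density cancel each other, and what is left of them oscillates.

\begin{theorem}\label{T-4}
For every $k\in\mathbb{N}$, the third Wiener chaos contains a polynomial in finitely many variables
whose law has at least $k$ modes.
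\end{theorem}

\begin{proof}
Let $M=2k+4$ and $\lambda_j:=(-1)^{s(j)}(j+1)$ for $0\le j<2^M$.
By \eqref{prouhet}, $\sum_j\lambda_j^l=0$ for all odd $l<M$.
For large odd $l$ this sum is not zero, since the numbers $|\lambda_j|$ are distinct.
In particular, $R:=\sum_j\lambda_jX_j^2$ is centered and belongs to the second chaos.
Its characteristic function
$$
\chi(v)=\prod_j(1-2i\lambda_jv)^{-1/2}
$$
has the argument $\frac12\sum_j\arctan(2\lambda_jv)$.
Thus $\im\chi(v)=O(|v|^M)$ at the origin and $\im\chi\not\equiv0$.
Also, $\chi^{(l)}(v)=O(|v|^{-1-l})$ at infinity for every $l\ge0$.

Take further independent standard Gaussian random variables $G,U,Y_1,Y_2$, and for $0<\varepsilon\le1$ put
\begin{align*}
F_\varepsilon&:=H_2(G)U-H_3(G)+G\bigl(H_2(Y_1)+H_2(Y_2)+\varepsilon R\bigr)\\
&\phantom{:}=(G^2-1)(U-G)+G(Y_1^2+Y_2^2+\varepsilon R).
\end{align*}
This is an element of the third chaos. Conditioning on $G$, we find its characteristic function:
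$$
\varphi_\varepsilon(\xi)=2\re\int_0^\infty e^{-w^2/2-ixw}\,\frac{\chi(\varepsilon\xi x)}{1-2i\xi x}\,\gamma(x)\,dx,
\qquad w=\xi(x^2-1).
$$
Let $\xi\ge1$. All the following estimates are uniform in $\varepsilon$.
The set $|x^2-1|>1/2$ contributes $O(e^{-\xi^2/8})$. On its complement $x=1+O(|w|/\xi)$.
Since $v\chi'(v)$ is bounded, we have there
\begin{gather*}
e^{-ixw}=e^{-iw}+O(w^2/\xi),\qquad \chi(\varepsilon\xi x)=\chi(\varepsilon\xi)+O(|w|/\xi),\\
\frac{\gamma(x)\,dx}{1-2i\xi x}=\frac{i\gamma(1)}{4\xi^2}\Bigl(1+O\Bigl(\frac{1+|w|}\xi\Bigr)\Bigr)\,dw.
\end{gather*}
As $\gamma(1)\int_\R e^{-w^2/2-iw}\,dw=e^{-1}$, it follows that
$$
\xi\varphi_\varepsilon(\xi)=-\frac{\im\chi(\varepsilon\xi)}{2e\,\xi}+O\Bigl(\frac1{1+\xi^2}\Bigr).
$$
This remains true for $0<\xi<1$, where both sides are bounded.
Hence $F_\varepsilon$ has a density $p_\varepsilon\in C^1(\R)$, and by dominated convergence
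\begin{equation}\label{lim3}
p_\varepsilon'(\varepsilon s)=-\frac1\pi\int_0^\infty\xi\varphi_\varepsilon(\xi)\sin(\varepsilon s\xi)\,d\xi
\ \longrightarrow\ \frac{f(s)}{2\pi e}\quad\text{as }\varepsilon\to0,
\end{equation}
where
$$
f(s):=\int_0^\infty\frac{\im\chi(v)}v\,\sin(sv)\,dv.
$$

Up to a constant factor, $f$ is the Fourier transform of the non-zero odd function $\im\chi(v)/|v|$.
This function belongs to $C^{M-2}(\R)$, and its derivatives of order at most $M-2$ are integrable and
vanish at the origin. Therefore $f\not\equiv0$, $f(s)=O(|s|^{2-M})$, and by Fourier inversion
$$
\int_\R s^lf(s)\,ds=0,\qquad 0\le l\le M-4.
$$
If $f$ had at most $M-4$ sign changes, its product with a suitable non-zero polynomial of degree at most $M-4$
would be non-negative, which contradicts these equalities.
So $f$ has at least $M-3=2k+1$ sign changes. By \eqref{lim3}, the same is true of $p_\varepsilon'$ for small
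$\varepsilon$, and then $p_\varepsilon$ has at least $k$ modes.
\end{proof}

\end{document}
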